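\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\nnz}{\mathtt{nnz}}
\DeclareMathOperator{\sd}{\mathtt{sd}}
\DeclareMathOperator{\rank}{\mathtt{rank}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\title{Faster Ridge Low-Rank Approximation\\ via Tall Sparse Matrix Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give faster $(1+\eps)$-approximation algorithms for ridge low-rank approximation,
$\min_{Y,X}\norm{YX-A}_F^2+\lambda\norm{Y}_F^2+\lambda\norm{X}_F^2$, where $A\in\R^{n\times d}$ and $Y$ has $k$ columns.
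Let $s\in[1,k]$ bound the statistical dimension of an optimal $Y$, let $r=\min\{k,\lceil s/\sqrt\eps\rceil\}$, and fix any $\gamma>0$.
Our first algorithm takes $O(\nnz(A)+(n+d)r^\gamma s/\eps)+\poly(s/\eps)$ time.
Our second takes, for any $\theta\in[0,1]$,
\[
O\big((s/\eps)^\gamma\, r^{1-\theta}\,(\nnz(A)+(n+d)(s/\eps)^\theta)\big)+\poly(s/\eps)
\]
time, up to a squared logarithm of the numerical range.
Its leading term can always be brought within a factor $(s/\eps)^{1/4+\gamma}$ of the size of the input plus the output.
For $\lambda=0$ this improves polynomially on earlier algorithms, and would do so even if the matrix multiplication exponent were $2$.
The main tool is a new deterministic algorithm, built on a locally decodable code, for multiplying a very tall sparse matrix by a small dense one.
\end{abstract}

\section{Introduction}

Sketching algorithms for low-rank approximation have running times with three terms.
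The first pays for reading the input, the second for producing the two long factors, and the third for solving a small problem.
Since the work of Clarkson and Woodruff \cite{CW13}, the first term has been $O(\nnz(A))$ and the third has been independent of the dimensions of $A$.
The second has the form $(n+d)\poly(k/\eps)$, and it dominates when $A$ is large and sparse.

Avron, Clarkson and Woodruff \cite{ACW17} showed that regularization reduces the second term, by letting a statistical dimension take the place of one factor of $k$.
We ask how close this term can come to the size of the output.
We show that the problem comes down to multiplying a sparse matrix with very many rows by a small dense matrix, and we give a new algorithm for that product.

\subsection{Results}

For $A\in\R^{n\times d}$, an integer $k\ge1$ and a weight $\lambda\ge0$, the problem is
\begin{equation}\label{eq:problem}
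\Delta_*\equiv\min_{Y\in\R^{n\times k},\,X\in\R^{k\times d}} f(Y,X),\qquad
f(Y,X)\equiv\norm{YX-A}_F^2+\lambda\norm{Y}_F^2+\lambda\norm{X}_F^2 .
\end{equation}
A pair with inner dimension at most $k$ and $f(Y,X)\le(1+\eps)\Delta_*$ is a \emph{$(1+\eps)$-approximate solution}.

\begin{definition}[Statistical dimension]
For a matrix $Y$ with nonzero singular values $\tau_i$, let $\sd_\lambda(Y)\equiv\sum_i\tau_i^2/(\tau_i^2+\lambda)$.
\end{definition}

Let $Y^*$ be the optimal left factor given by the SVD (Fact~\ref{fact:svd}).
As in \cite{ACW17}, our sketch sizes are set from its statistical dimension.
We take as given a number $s$ with $\max\{1,\sd_\lambda(Y^*)\}\le s\le k$. The choice $s=k$ is always valid.
Throughout, $\eps\in(0,1/4]$,
\[
r\equiv\min\{k,\lceil s/\sqrt\eps\rceil\},\qquad \mu\equiv s/\eps\ge r,\qquad \kappa\equiv\norm{A}_F^2/\Delta_* .
\]
Inner dimension $O(r)$ always suffices, and $\Omega(r)$ can be necessary (Lemmas~\ref{lem:rank} and~\ref{lem:ranklb}).
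So $(n+d)r$ is the size of the output. The number $\gamma\in(0,1]$ is an arbitrary constant.

\subsubsection{Ridge Low-rank Approximation}

The main theorem of \cite{ACW17} on this problem gives a $(1+\eps)$-approximate solution in time
\begin{equation}\label{eq:acw}
O(\nnz(A))+\tilde O\big((n+d)\,\eps^{-1}k\min\{k,s/\eps\}\big)+\poly(s/\eps).
\end{equation}
We improve it in two steps.

\begin{theorem}[Less detailed version of Thms.~\ref{thm:linear} and~\ref{thm:tradeoff}]\label{thm:intro}
With constant probability, a $(1+\eps)$-approximate solution to \eqref{eq:problem} can be found
\begin{enumerate}
\item[(i)] in $O(\nnz(A)+(n+d)r^\gamma s/\eps)+\poly(s/\eps)$ time;
\item[(ii)] for any $\theta\in[0,1]$, in $\log^2(2\kappa)$ times
\[
O\big((s/\eps)^\gamma\,r^{1-\theta}\,(\nnz(A)+(n+d)(s/\eps)^\theta)\big)+\poly(s/\eps)
\]
time.
\end{enumerate}
\end{theorem}

For $\lambda>0$ we have $\kappa\le\max\{1,\norm{A}_2/\lambda\}$.
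For any $\lambda$, if the entries of $A$ are polynomially bounded integers, then $\log^2(2\kappa)$ can be replaced by $\log^2(n+d)$ (Corollary~\ref{cor:integer}).

Part (i) lowers the middle term of \eqref{eq:acw} by a factor of at least $k^{1-\gamma}$, and $k$ now enters only through $r^\gamma$.
Part (ii) is our main result. For $s=k$, which covers ordinary low-rank approximation, its leading term is
\[
(k/\eps)^\gamma\big(\nnz(A)\,k^{1-\theta}+(n+d)\,k\,\eps^{-\theta}\big).
\]
The endpoints correspond to the two standard ways of forming the factors: one nonzero at a time ($\theta=0$), or by a dense product with the sketch ($\theta=1$).
The theorem achieves every weighted geometric mean of their costs.

We know of no later improvement of \eqref{eq:acw} for $\lambda>0$.
For $\lambda=0$, the best bound we know of is due to Chepurko, Clarkson, Kacham and Woodruff \cite{CCKW22}. For $k=(n+d)^{\Omega(1)}$ it is
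\[
O\big(\nnz(A)+(n+d)(k^{\omega-1}+k^{1.01})/\eps\big)+\poly(k/\eps),
\]
where $\omega\le9/4$ \cite{Ope26} is the matrix multiplication exponent.
As an example, take $\lambda=0$, $n=d$, $\eps=1/k$ and $\nnz(A)=nk$. Up to logarithms, the leading terms are as follows.
\begin{center}
\begin{tabular}{ccccc}
\cite{ACW17}&\cite{CCKW22}&one nonzero at a time&Theorem~\ref{thm:intro}(ii)&input and output\\ \hline
$nk^3$&$nk^{\omega}$&$nk^2$&$nk^{3/2+\gamma}$&$nk$
\end{tabular}
\end{center}
The degrees of our $\poly$ terms grow as $\gamma$ decreases. The improvements therefore apply when $n+d$ exceeds a sufficiently large fixed power of $s/\eps$.

Our reduction follows \cite{ACW17} in solving a sketched ridge regression for each factor in turn.
The new step is to restore the bound on the statistical dimension between the two regressions, so that both use sketches of size about $s/\eps$.
Part (i) then follows from a theorem of Lotti and Romani \cite{LR83} on very rectangular products. Part (ii) needs the following result.

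\subsubsection{Tall Sparse Products}

\begin{theorem}[Less detailed version of Thm.~\ref{thm:product}]
Let $B\in\{0,1\}^{n\times m}$ and $Z\in\{0,1\}^{m\times r}$, with $r\le m$.
For any $\theta\in[0,1]$, the product $BZ$ can be computed in $O(m^\gamma r^{1-\theta}(\nnz(B)+nm^\theta))+\poly(m)$ time.
\end{theorem}

The closest earlier work is that of Alman and Vassilevska Williams \cite{AV26}, on the transposed problem of computing selected entries of an $m\times r\times m$ product.
For $m\ge r^{18}$ they spend $O(r^{0.437})$ time per selected entry and $O(m/r^{0.063})$ time per row.
See \cite{Maj26,KL26} for improvements and simplifications, and \cite[Cor.~7.8]{Sub26} for sparse-dense products with $r\le\lceil\sqrt m\rceil$.
At the same cost per entry as \cite{AV26}, we spend $r^{0.437}m^{0.563}$ per row, up to factors $m^\gamma$.
We also allow every $r\le m$. In exchange we need far more rows than columns, which is the shape that sketching produces.

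Our algorithm adapts several known ideas.
From \cite{AV26} we take the idea of charging some branches of a bilinear recursion to the nonzeros and the others to their dense size.
The identity we recurse on is a variant of the one behind Strassen's laser method \cite{Str87}.
We then separate many products that share an output array, as does the separation proposition of \cite{Ope26}.
That proposition uses a Fourier transform, which would destroy sparsity.
We use instead the disjoint local decoding sets of a Reed--Muller code, as in batch codes \cite{IKOS04}.

\subsubsection{Distance from Optimality}

The ideal bound is $(\nnz(A)+(n+d)r)\,\mu^\gamma+\poly(\mu)$. We do not prove it in general.
Up to the logarithmic factor, Theorem~\ref{thm:intro} attains it (with $O(\gamma)$ for $\gamma$) when $\nnz(A)\ge(n+d)\mu$, when $r\le\mu^\gamma$, and when $r\ge\mu^{1-\gamma}$.
Otherwise it misses by a factor of at most $\mu^{1/4}$ (Corollary~\ref{cor:quarter}).
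In \S\ref{sec:limits} we show that the ideal bound would give an almost-linear algorithm for approximating tall sparse products, so the remaining gap is a question about those products.

\subsection{Basic Definitions and Notation}

We write $[a]=\{1,\dots,a\}$, $\nnz(\cdot)$ for the number of nonzero entries, and $M^+$ for the pseudoinverse of $M$.
The singular values of $A\ne0$ are $\sigma_1\ge\sigma_2\ge\cdots$, extended by zeros.
Real arithmetic and comparisons take unit time, as do operations on integers of logarithmic length.
As usual in this area, the SVD of a small matrix is charged polynomial time.
Hidden constants and the degrees of polynomials may depend on $\gamma$.

Let $\Delta_j$ be the minimum of $f$ over pairs of inner dimension $j$, so that $\Delta_*=\Delta_k$. Let $F(Y)\equiv\min_Xf(Y,X)$.
Put $h_i\equiv1-\lambda/\sigma_i$ if $\sigma_i>\lambda$, and $h_i\equiv0$ otherwise. We use three known results.

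\begin{fact}[\cite{UHZB16}; see {\cite[\S3]{ACW17}}]\label{fact:svd}
If $U_j\Sigma_jV_j^\top$ is the rank-$j$ truncated SVD of $A$, then $\Delta_j=\norm{A}_F^2-\sum_{i\le j}(\sigma_i-\lambda)_+^2$.
It is attained by $U_j(\Sigma_j-\lambda I)_+^{1/2}$ and $(\Sigma_j-\lambda I)_+^{1/2}V_j^\top$.
Both factors have statistical dimension $\sum_{i\le j}h_i$.
\end{fact}

Thus $\sum_{i\le k}h_i\le s$.
Each $\sigma_i$ contributes to $\Delta_*$ either $\sigma_i^2$, or $2\lambda\sigma_i-\lambda^2\ge\lambda\sigma_i$. This gives the bound $\kappa\le\max\{1,\sigma_1/\lambda\}$ stated above.

\begin{fact}[Sparse sketches \cite{CW13,MM13,NN13,KN14,Coh16}]\label{fact:sketch}\mbox{}
\begin{enumerate}
\item[(a)] There is a constant $K$ such that for $m\ge Kr^{1+\gamma}$, an OSNAP matrix $S$ with $m$ rows and $O(1)$ nonzeros per column has the following properties.
For a fixed subspace of dimension at most $2r$, with probability $0.99$, $\norm{Sx}^2=(1\pm\frac12)\norm{x}^2$ on that subspace.
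For fixed $U,E$, we have $\mathbb E\norm{SE}_F^2=\norm{E}_F^2$ and $\mathbb E\norm{U^\top(S^\top S-I)E}_F^2\le\frac2m\norm{U}_F^2\norm{E}_F^2$.
\item[(b)] Fix $C\in\R^{n\times c}$ and $A$. A CountSketch matrix $S$, with one nonzero per column and $O(c^2/\eta^2)$ rows, satisfies with probability $0.99$
both $\norm{SCx}^2=(1\pm\eta)\norm{Cx}^2$ for all $x$, and $\norm{S(CX-A)}_F^2=(1\pm\eta)\norm{CX-A}_F^2$ for all $X$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{LR83}]\label{fact:lr}
For every $\gamma>0$ there is an integer $t$ such that an $r^t\times r$ matrix can be multiplied by an $r\times r$ matrix in $O(r^{t+1+\gamma})$ arithmetic operations.
Splitting into blocks, an $n\times m$ by $m\times r$ product with $r\le m$ takes $O(nmr^\gamma)+\poly(m)$ time.
\end{fact}

\section{Tall Sparse Products}\label{sec:product}

In this section $r\le m$ are arbitrary positive integers.
We first solve an auxiliary problem, in which vectors are added along the lines of a grid. We then reduce the product $BZ$ to that problem.

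\subsection{Adding vectors along lines}

Fix integers $w\ge a\ge2$, and let $\rho\equiv w/a$ and $\Omega\equiv[a]^w$.
A \emph{line} with \emph{direction} $p\in[w]$ is a set of $a$ points of $\Omega$ that agree outside coordinate $p$.
The set $\Lambda$ of lines has size $wa^{w-1}=\rho a^w$.
For $\ell\in\Lambda$, write $p(\ell)$ for its direction, and $\ell(i)$ for its point whose coordinate $p(\ell)$ equals $i$.
For a point $x$ and a direction $p$, write $\ell_{x,p}$ for the line through $x$ with direction $p$. Thus $\ell_{x,p}(x_p)=x$.

We apply this notation componentwise to $D$-tuples.
So for $x\in\Omega^D$ and $p\in[w]^D$, we have $\ell_{x,p}\in\Lambda^D$ and $x_p\in[a]^D$.

\begin{definition}
For arrays $b:\Lambda^D\to\F$ and $z:[w]^D\times[a]^D\to\F$ over a field $\F$, their \emph{line product of order $D$} is the array on $\Omega^D$ given by
\[
(b\star z)(x)\equiv\sum_{p\in[w]^D}b(\ell_{x,p})\,z(p,x_p).
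\]
For $D=0$ it is the product of two scalars.
\end{definition}

Equivalently, each nonzero $b(\ell)$ adds $b(\ell)z(p(\ell),i)$ to the entry $\ell(i)$, for every $i\in[a]^D$.
We call this \emph{direct evaluation}. It takes $a^D$ steps per nonzero of $b$.

\begin{lemma}\label{lem:lines}
Let $0\le J\le D$ and $D\ge1$. Given $z$ and a list of the nonzeros of $b$, the array $b\star z$ can be computed in
\[
O\big(D^22^D\,(a^{D-J}\nnz(b)+\rho^Ja^{wD})\big)
\]
time, where the constant depends only on $a$ and $w$.
\end{lemma}

\begin{proof}
Let $y=b\star z$. Fixing the first component of each index gives slices of order $D-1$:
$b_\ell$ for $\ell\in\Lambda$, $z_{p,i}$ for $(p,i)\in[w]\times[a]$, and $y_x$ for $x\in\Omega$. By definition,
$y_x=\sum_{\ell\ni x}b_\ell\star z_{p(\ell),\,x_{p(\ell)}}$. Put
\[
\psi_x\equiv\sum_{p\in[w]}z_{p,x_p},\qquad
\psi_\ell\equiv\sum_{p\ne p(\ell)}z_{p,x_p}\quad\text{for any }x\in\ell .
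\]
The second sum does not depend on the choice of $x\in\ell$, since only coordinate $p(\ell)$ varies along $\ell$.
For $x\in\ell$ we have $z_{p(\ell),x_{p(\ell)}}=\psi_x-\psi_\ell$. Bilinearity now gives
\begin{equation}\label{eq:identity}
y_x=\Big(\sum_{\ell\ni x}b_\ell\Big)\star\psi_x\;-\;\sum_{\ell\ni x}b_\ell\star\psi_\ell .
\end{equation}
So $y$ is obtained from $a^w$ \emph{point calls}, one for each $x$, and $\rho a^w$ \emph{line calls}, one for each $\ell$, all of order $D-1$.
Each nonzero of $b$ is passed to $a$ point calls and to one line call.

We apply \eqref{eq:identity} recursively, keeping first arguments as lists with duplicate indices merged.
We stop and evaluate directly when the order is $0$, or when the path from the root contains $J$ line calls.

Group the calls by \emph{type}, meaning the sequence of labels ``point'' and ``line'' on the path from the root. There are fewer than $2^{D+1}$ types.
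Consider a type with $g$ point labels and $l\le J$ line labels, and let $t=g+l$.
It has $a^{wt}\rho^l$ calls, each of order $D-t$.
Their outputs have total size $\rho^la^{wD}\le\rho^Ja^{wD}$.
Their second arguments are no larger than their outputs, because $wa\le a^w$.
The total number $\nu$ of nonzeros in their first arguments satisfies
\[
\nu\le a^g\nnz(b)\qquad\text{and}\qquad
\nu\le a^{wt}\rho^l(\rho a^w)^{D-t}=\rho^{D-g}a^{wD}.
\]
The second inequality counts all positions in those arguments.
Using the first inequality when $g\le D-J$, and the second otherwise, we get $\nu\le a^{D-J}\nnz(b)+\rho^Ja^{wD}$.

A call that recurses does $O(1)$ additions per listed nonzero, per entry of its second argument, and per entry of its output.
A call of order $0$ does one multiplication.
If $l=J$, direct evaluation of all calls of the type takes $a^{D-t}\nu\le a^{D-J}\nnz(b)$ steps, after the outputs are set to zero.
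Indices are strings of length $O(D)$ and lists have length $2^{O(D)}$, so indexing and merging by sorting cost a factor $O(D^2)$.
Summing over the types proves the lemma.
\end{proof}

\subsection{Separating the directions}

A line product differs from $BZ$ in two ways. Each direction has only one vector $z(p,\cdot)$, instead of the $m$ rows of $Z$.
Also, the outputs of different directions are added together.
The following standard property of Reed--Muller codes removes both differences at once.

\begin{lemma}\label{lem:code}
Let $c\ge1$ and $M\ge m$ be integers, let $h=\lceil M^{1/c}\rceil$, let $q>(c+1)h$ be prime, and let $\Xi=\F_q^{c+1}$.
In $\poly(|\Xi|)$ time one can construct functions $L_p:\Xi\to\F_q$ and sets $R_{p,j}\subset\Xi$ of size $q-1$, for $p\in[M]$ and $j\in[m]$, such that:
\begin{enumerate}
\item[(a)] for each $p$, the sets $R_{p,1},\dots,R_{p,m}$ are disjoint;
\item[(b)] $\sum_{\xi\in R_{p',j}}L_p(\xi)$ equals $-1$ if $p'=p$, and $0$ otherwise;
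\item[(c)] given $v:\Xi\to\F_q$, all $M$ sums $\sum_\xi L_p(\xi)v(\xi)$ can be computed in $O(c\,q^{c+2})$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose distinct points $u_1,\dots,u_M$ of $H\equiv\{0,\dots,h-1\}^{c+1}$.
Let $L_p$ be the product of univariate Lagrange polynomials that equals $1$ at $u_p$ and $0$ on the rest of $H$.
Its total degree is at most $(c+1)(h-1)\le q-2$.

At least $q^c\ge m$ affine lines of $\Xi$ pass through $u_p$. Take $m$ of them and delete $u_p$ from each, to obtain the sets $R_{p,j}$. This gives (a).

A univariate polynomial of degree at most $q-2$ sums to zero over $\F_q$. So $L_p$ sums to zero on each affine line, and the sum in (b) is $-L_p(u_{p'})$.

The sums in (c) are among the entries obtained by applying the $(c+1)$st Kronecker power of an $h\times q$ matrix to $v$.
This can be done one coordinate at a time, at cost $O(q^{c+2})$ each.
\end{proof}

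\begin{lemma}\label{lem:batch}
Let $M=w^D\ge m$, and let $c,q$ be as in Lemma~\ref{lem:code}.
Suppose $B$ is a $\rho^Da^{wD}\times m$ matrix and $Z$ is an $m\times a^D$ matrix over $\F_q$.
After the construction of Lemma~\ref{lem:code}, and for any $0\le J\le D$, the product $BZ$ can be computed in time
\[
O\big(D^22^D\,(q\,a^{D-J}\nnz(B)+q^{c+2}\rho^Ja^{wD})\big),
\]
where the constant depends only on $a$, $w$ and $c$.
\end{lemma}

\begin{proof}
Index the rows of $B$ by $\Lambda^D$ and the columns of $Z$ by $[a]^D$, and identify $[M]$ with $[w]^D$.
For each $\xi\in\Xi$ define
\[
b_\xi(\ell)\equiv B_{\ell,j}\ \text{ if }\xi\in R_{p(\ell),j},\qquad
z_\xi(p,i)\equiv Z_{j,i}\ \text{ if }\xi\in R_{p,j},
\]
with value $0$ when there is no such $j$. By Lemma~\ref{lem:code}(a) these are well defined, and
\[
(b_\xi\star z_\xi)(x)=\sum_{p'}\ \sum_{j:\ \xi\in R_{p',j}}B_{\ell_{x,p'},\,j}\,Z_{j,\,x_{p'}} .
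\]
Multiply by $-L_p(\xi)$ and sum over $\xi$. By Lemma~\ref{lem:code}(b), only the terms with $p'=p$ remain:
\[
-\sum_{\xi\in\Xi}L_p(\xi)\,(b_\xi\star z_\xi)(x)=\sum_{j\in[m]}B_{\ell_{x,p},\,j}\,Z_{j,\,x_p}=(BZ)_{\ell_{x,p},\,x_p}.
\]
The choice $x=\ell(i)$ and $p=p(\ell)$ gives $(BZ)_{\ell,i}$, so every entry is obtained.

Each nonzero of $B$ is copied into $q-1$ of the arrays $b_\xi$, so $\sum_\xi\nnz(b_\xi)\le q\nnz(B)$.
Writing down all the $z_\xi$ takes $O(q^{c+1}a^{wD})$ steps.
We compute the $q^{c+1}$ line products by Lemma~\ref{lem:lines}, and then apply Lemma~\ref{lem:code}(c) once for each of the $a^{wD}$ points $x$.
\end{proof}

\subsection{The product algorithm}

\begin{theorem}\label{thm:product}
For each $\gamma\in(0,1]$ there is a deterministic algorithm with the following guarantee.
Given $\theta\in[0,1]$, a list of the nonzeros of $B\in\{0,1\}^{n\times m}$, and $Z\in\{0,1\}^{m\times r}$ with $r\le m$, it computes the integer matrix $BZ$ in time
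\[
O\big(m^\gamma\,r^{1-\theta}\,(\nnz(B)+nm^\theta)+m^{C}\big),\qquad C=2^{O(1/\gamma)}.
\]
\end{theorem}

\begin{proof}
Assume $m\ge2$. Set
\[
c=\lceil7/\gamma\rceil,\quad D=\lceil(\log_2m)/c\rceil,\quad w=\lceil m^{1/D}\rceil,\quad a=\max\{2,\lceil r^{1/D}\rceil\},\quad J=\lceil\theta D\rceil .
\]
Then $2\le a\le w\le2^c$, so constants depending on $a$ and $w$ depend only on $\gamma$. Also
\[
2^D\le2m^{1/c},\qquad r\le a^D\le2^Dr,\qquad m\le M\equiv w^D\le2^Dm .
\]
Let $h=\lceil M^{1/c}\rceil$. By Bertrand's postulate there are $c+1$ distinct primes in the interval $((c+1)h,\,2^{c+1}(c+1)h]$.
Their product exceeds $m$, and the entries of $BZ$ lie in $\{0,\dots,m\}$.
By the Chinese remainder theorem, it suffices to compute $BZ$ modulo each such prime $q$.
Note that $q^c=O(M)$ and $q=O(m^{2/c})$.

Pad $Z$ to $a^D$ columns. Split the rows of $B$ into batches of size $\rho^Da^{wD}$, padding the last, and apply Lemma~\ref{lem:batch} to each batch.
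There are at most $1+n\rho^{-D}a^{-wD}$ batches.
Since $a^{wD}\le M^w$, the setup and the second term of Lemma~\ref{lem:batch} for one batch together cost $m^{O(2^c)}$.
Using $\rho^{J-D}=a^{D-J}w^J/M$, the remaining time is
\[
O\big(D^22^D(q\,a^{D-J}\nnz(B)+n\,q^{c+2}\rho^{J-D})\big)
=O\big(D^22^Dq^2\,a^{D-J}(\nnz(B)+nw^J)\big).
\]
By the choice of $J$,
\[
a^{D-J}\le2^Dr^{1-\theta},\qquad
a^{D-J}w^J\le w\,(a^D)^{1-\theta}(w^D)^\theta\le w\,2^Dr^{1-\theta}m^\theta .
\]
Finally, $D^24^Dq^2=O(m^{7/c})=O(m^\gamma)$.
\end{proof}

\begin{corollary}\label{cor:real}
Let $B\in\R^{n\times m}$ and $Z\in\R^{m\times r}$, with $r\le m$ and $\norm{Z}_2\le1$, and let $\delta\in(0,1)$.
A matrix $P$ with $\norm{P-BZ}_F\le\delta\norm{B}_F$ can be computed in $O(\log^2(2m/\delta))$ times the bound of Theorem~\ref{thm:product}.
\end{corollary}

\begin{proof}
Scale each nonzero row of $B$ so that its largest absolute entry is $1$, and undo the scaling at the end.
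Let $\beta=\lceil\log_2(2m/\delta)\rceil$. Round the entries of $B$ and $Z$ toward zero to multiples of $2^{-\beta}$, obtaining $\tilde B$ and $\tilde Z$.
For a row $b$ and its rounding $\tilde b$,
\[
\norm{\tilde b\tilde Z-bZ}\le\norm{\tilde b}\,\norm{\tilde Z-Z}_2+\norm{\tilde b-b}
\le(m+\sqrt m)2^{-\beta}\norm{b}\le\delta\norm{b}.
\]
Binary digits are found with $O(\beta)$ comparisons per entry.
They express each of $\tilde B$ and $\tilde Z$ as a linear combination of $O(\beta)$ zero-one matrices, none with more nonzeros than the original.
Apply Theorem~\ref{thm:product} to all pairs, and combine the results to get $P=\tilde B\tilde Z$.
\end{proof}

\section{Ridge Low-Rank Approximation}\label{sec:lra}

We now reduce \eqref{eq:problem} to two tall sparse products. The first lemma lets us work with inner dimension $r$.

\begin{lemma}\label{lem:rank}
$\Delta_r\le(1+2\eps)\Delta_*$.
\end{lemma}

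\begin{proof}
Let $\sigma=\sigma_{r+1}$. We may assume $r<k$ and $\sigma>\lambda$, since otherwise $\Delta_r=\Delta_*$.
The $h_i$ are nonincreasing, so $h_{r+1}\le s/r\le\sqrt\eps\le1/2$. By Fact~\ref{fact:svd},
\[
\Delta_r-\Delta_*=\sum_{r<i\le k}\sigma_i^2h_i^2\le\sigma^2h_{r+1}s\le\sigma^2s^2/r\le\eps r\sigma^2 .
\]
On the other hand, $\Delta_*\ge\sum_{i\le r}(2\lambda\sigma_i-\lambda^2)\ge r\lambda\sigma=r\sigma^2(1-h_{r+1})\ge r\sigma^2/2$.
\end{proof}

For the rest of this section, $m$ is a value $\Theta(r^{1+\gamma}+\mu)$ that is at least $3200\mu$ and large enough for Fact~\ref{fact:sketch}(a).
Note that $m=O(r^\gamma\mu)$.
The next lemma is the multiple-response ridge regression bound of \cite{ACW17}, arranged so that the one large product may be inexact.

\begin{lemma}\label{lem:regress}
Fix $Y\in\R^{n\times r}$ with $\sd_\lambda(Y)\le2s$, and let $S$ be an $m\times n$ OSNAP matrix. Put
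\[
G=(SY)^\top SY+\lambda I,\qquad N=(G^+)^{1/2},\qquad Z=SYN,\qquad B=(SA)^\top .
\]
Then $\norm{Z}_2\le1$. With probability at least $0.97$, we have $\norm{B}_F\le10\norm{A}_F$ and, for all $P\in\R^{d\times r}$,
\[
f(Y,NP^\top)\le(1+\eps)F(Y)+4\norm{P-BZ}_F^2 .
\]
\end{lemma}

\begin{proof}
We have $Z^\top Z\preceq NGN\preceq I$. Let
\[
G_0=Y^\top Y+\lambda I,\qquad X_0=G_0^+Y^\top A,\qquad E=A-YX_0,\qquad U=Y(G_0^+)^{1/2}.
\]
Then $X_0$ minimizes $f(Y,\cdot)$. Also $Y^\top E=\lambda X_0$, $\norm{E}_F^2\le F(Y)$, and $\norm{U}_F^2=\sd_\lambda(Y)\le2s$.
By Fact~\ref{fact:sketch}(a) and Markov's inequality, with probability at least $0.97$,
\[
\tfrac12G_0\preceq G\preceq\tfrac32G_0,\qquad \norm{B}_F\le10\norm{A}_F,\qquad
\norm{U^\top(S^\top S-I)E}_F^2\le400sF(Y)/m .
\]
In particular $G$ and $G_0$ have the same range, and $G^+\preceq2G_0^+$.
Let $X_1=N(BZ)^\top=G^+(SY)^\top SA$. Then
\[
G(X_1-X_0)=Y^\top S^\top SE-\lambda X_0=Y^\top(S^\top S-I)E,
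\]
so $\norm{G^{1/2}(X_1-X_0)}_F^2\le2\norm{U^\top(S^\top S-I)E}_F^2\le\eps F(Y)/4$.
For $X=NP^\top$ we have $\norm{G^{1/2}(X-X_1)}_F\le\norm{P-BZ}_F$. Therefore
\[
f(Y,X)-F(Y)=\norm{G_0^{1/2}(X-X_0)}_F^2\le2\norm{G^{1/2}(X-X_0)}_F^2\le4\norm{P-BZ}_F^2+\eps F(Y).\qedhere
\]
\end{proof}

The factor produced by Lemma~\ref{lem:regress} comes with no bound on its statistical dimension.
The next lemma finds, inside any given subspace, a nearly best factor that has such a bound.

\begin{lemma}\label{lem:select}
Given $C\in\R^{n\times c}$, let $\Delta_C\equiv\min_{W\in\R^{c\times r}}F(CW)$.
In $O(\nnz(A)+\nnz(C)+n+d)+\poly(cr/\eps)$ time one can compute $W\in\R^{c\times r}$ and a number $\hat\Delta$ such that, with probability at least $0.98$,
\[
F(CW)\le(1+2\eps)\Delta_C,\qquad\sd_\lambda(CW)\le2s,\qquad\hat\Delta=(1\pm\eps/12)\Delta_C .
\]
\end{lemma}

\begin{proof}
Let $\eta=\eps/(12r^2)$. Apply Fact~\ref{fact:sketch}(b) twice, with accuracy $\eta/3$.
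This gives $S$ for the pair $C,A$, and then a right sketch $R$ that preserves norms on the row space of $SA$.
Compute $\hat C=SC$ and $\hat A=SAR$, and let $\hat F$ be defined as $F$ is, with $\hat A$ in place of $A$.

We claim that
\begin{equation}\label{eq:preserve}
\hat F(\hat CW)=(1\pm\eta)F(CW)\quad\text{for all }W,
\end{equation}
and that the same holds with $\lambda$ replaced by $0$.
Indeed, $S$ preserves both $\norm{CWX-A}_F^2$ and $\norm{CW}_F^2$ within $1\pm\eta/3$.
Next, for $Y=\hat CW$ and any matrix $M$,
\[
\min_X\norm{YX-M}_F^2+\lambda\norm{X}_F^2=\norm{(I-H)^{1/2}M}_F^2,\qquad H=Y(Y^\top Y+\lambda I)^+Y^\top .
\]
The rows of $(I-H)^{1/2}SA$ lie in the row space of $SA$. So passing from $M=SA$ to $M=SAR$ costs one more factor $1\pm\eta/3$, which proves the claim.

Let $\hat\sigma_i$ and $\hat u_i$ be the singular values and left singular vectors of $\hat C\hat C^+\hat A$.
Let $\tau_i\le\sigma_i$ be the singular values of $CC^+A$. Put
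\[
\hat T_j=\norm{\hat A}_F^2-\sum_{i\le j}\hat\sigma_i^2,\qquad
T_j=\norm{A}_F^2-\sum_{i\le j}\tau_i^2,\qquad
\hat\Delta=\norm{\hat A}_F^2-\sum_{i\le r}(\hat\sigma_i-\lambda)_+^2 .
\]
By the Pythagorean theorem and Fact~\ref{fact:svd}, $\hat\Delta$ is the minimum of $\hat F(\hat CW)$ over $W$ with $r$ columns.
Likewise $\hat T_j$ and $T_j$ are the minima of the two sides of \eqref{eq:preserve} for weight $0$ and $j$ columns.
Hence $\hat\Delta=(1\pm\eta)\Delta_C$ and $\hat T_j=(1\pm\eta)T_j$ for all $j\ge0$. It follows that
\begin{equation}\label{eq:sv}
\sigma_i^2\ge\tau_i^2=T_{i-1}-T_i\ge\hat\sigma_i^2-3\eta\hat T_{i-1}.
\end{equation}

Let $\mathcal I$ be the set of $i\le r$ with $\hat\sigma_i>\lambda$ and $\hat\sigma_i^2\ge\eps\hat T_r/r$.
Choose $W$ so that column $i$ of $\hat CW$ is $(\hat\sigma_i-\lambda)^{1/2}\hat u_i$ for $i\in\mathcal I$, and is zero otherwise.
The discarded directions cost at most $\eps\hat T_r\le\eps\hat\Delta$ in total. So $\hat F(\hat CW)\le(1+\eps)\hat\Delta$, and \eqref{eq:preserve} gives $F(CW)\le(1+2\eps)\Delta_C$.

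For $i\in\mathcal I$ we have $\hat T_{i-1}\le\hat T_r+r\hat\sigma_i^2\le2r\hat\sigma_i^2/\eps$.
Then \eqref{eq:sv} gives $\sigma_i\ge(1-\frac1{2r})\hat\sigma_i>0$, and so $1-\lambda/\hat\sigma_i\le h_i+\frac1{2r}$. Summing,
\[
\sd_\lambda(\hat CW)=\sum_{i\in\mathcal I}(1-\lambda/\hat\sigma_i)\le s+\tfrac12 .
\]
Each squared singular value of $CW$ is at most $(1-\eta)^{-1}$ times the corresponding one of $\hat CW$.
Therefore $\sd_\lambda(CW)\le(s+\frac12)/(1-\eta)\le2s$.
After $\hat C$ and $\hat A$ are formed, all the work is on matrices of size $\poly(cr/\eps)$.
\end{proof}

\begin{lemma}\label{lem:reduce}
There is an algorithm that, with probability at least $0.87$, has the following behavior.
It returns a pair of inner dimension $r$ and cost $(1+O(\eps))\Delta_*$.
It makes two requests for a matrix $P$ with $\norm{P-BZ}_F\le\delta\norm{B}_F$, where
\begin{itemize}
\item $B$ has at most $n+d$ rows and $m$ columns, $\nnz(B)=O(\nnz(A))$, and $\rank(B)\le\rank(A)$;
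\item $Z\in\R^{m\times r}$ has $\norm{Z}_2\le1$;
\item $\delta^2=\Theta(\eps/\kappa)$, with $\delta=0$ if $\Delta_*=0$.
\end{itemize}
Its other work takes $O(\nnz(A)+(n+d)r^{1+\gamma})+\poly(\mu)$ time.
\end{lemma}

\begin{proof}
The algorithm has four steps, each with fresh randomness.
\begin{enumerate}
\item Draw an $m\times d$ OSNAP matrix $S_0$ and form $C=AS_0^\top$. Apply Lemma~\ref{lem:select} to $C$, obtaining $W_0$ and $\hat\Delta$.
The matrix $Y_0=CW_0$ is not formed. Set $\delta^2=\eps\hat\Delta/(100\norm{A}_F^2)$.
\item Apply Lemma~\ref{lem:regress} to $Y_0$, computing $SY_0$ as $(SC)W_0$. Request $P$ and form $X_1=NP^\top$.
\item Apply Lemma~\ref{lem:select} to $A^\top$, with $X_1^\top$ as the given matrix, obtaining $W_1$. Form $\tilde X=W_1^\top X_1$.
\item Apply Lemma~\ref{lem:regress} to $A^\top$ and $\tilde X^\top$. Request $P$ and form $\tilde Y=PN$. Return $\tilde Y,\tilde X$.
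\end{enumerate}

To analyze step 1, let $X_r$ be the optimal right factor with $r$ rows, so that $\sd_\lambda(X_r)\le s$.
Apply Lemma~\ref{lem:regress} to $A^\top$, $X_r^\top$ and $S_0$, with $P=BZ$ exactly.
It shows that some left factor with columns in the range of $C$ has cost at most $(1+\eps)\Delta_r$.
By Lemma~\ref{lem:rank},
\[
\Delta_*\le\Delta_C\le(1+\eps)(1+2\eps)\Delta_* .
\]
Thus $\Delta_*/2\le\hat\Delta\le2\Delta_*$, which gives the claim about $\delta$.
Moreover $F(Y_0)\le(1+O(\eps))\Delta_*$ and $\sd_\lambda(Y_0)\le2s$.

Each request has $4\norm{P-BZ}_F^2\le4\eps\hat\Delta\le8\eps\Delta_*$. So after step 2, $f(Y_0,X_1)\le(1+O(\eps))\Delta_*$.
In step 3 the choice $W=I$ is available, so $\min_Yf(Y,\tilde X)\le(1+2\eps)f(Y_0,X_1)$, and also $\sd_\lambda(\tilde X)\le2s$.
Step 4 then gives $f(\tilde Y,\tilde X)\le(1+O(\eps))\Delta_*$.
We used Lemma~\ref{lem:regress} three times and Lemma~\ref{lem:select} twice, so the failure probability is at most $0.13$.

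All sketches are applied to matrices with $O(\nnz(A)+(n+d)r)$ nonzeros, at constant cost per nonzero.
The matrices $X_1$, $\tilde X$ and $\tilde Y$ are each the product of a long matrix with an $r\times r$ matrix, which is covered by Fact~\ref{fact:lr}.
Everything else has size $\poly(\mu)$.
\end{proof}

In the proofs below we run Lemma~\ref{lem:reduce} with $\eps$ and $\gamma$ divided by suitable constants.
This changes $r$ and $\mu$ by constant factors only.

\begin{theorem}\label{thm:linear}
With probability at least $2/3$, a $(1+\eps)$-approximate solution to \eqref{eq:problem} of inner dimension $O(r)$ can be computed in time
\[
O\big(\nnz(A)+(n+d)\,r^\gamma s/\eps\big)+\poly(s/\eps).
\]
\end{theorem}

\begin{proof}
Answer both requests exactly, by Fact~\ref{fact:lr}. This takes $O((n+d)mr^\gamma)+\poly(m)$ time, and $m=O(r^\gamma\mu)$.
\end{proof}

\begin{theorem}\label{thm:tradeoff}
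Suppose $\Delta_*>0$, and let $\theta\in[0,1]$.
There is an algorithm that, with probability at least $2/3$, computes a $(1+\eps)$-approximate solution to \eqref{eq:problem} of inner dimension $O(r)$ in time
\[
\log^2(2\kappa)\cdot\Big(O\big(\mu^\gamma\,r^{1-\theta}\,(\nnz(A)+(n+d)\mu^\theta)\big)+\poly(\mu)\Big).
\]
The algorithm does not need to know $\kappa$.
\end{theorem}

\begin{proof}
Answer both requests by Corollary~\ref{cor:real}.
We have $m=O(\mu^{1+\gamma})$ and $\log(2m/\delta)=O(\log(2\kappa)+\log\mu)$.
Powers of $\log\mu$ are absorbed in $\mu^\gamma$.
The other work in Lemma~\ref{lem:reduce} is within the bound, because $r^{1+\gamma}\le\mu^\gamma r^{1-\theta}\mu^\theta$.
\end{proof}

\begin{corollary}\label{cor:quarter}
For a suitable $\theta$, the time in Theorem~\ref{thm:tradeoff} is at most
\[
\log^2(2\kappa)\cdot\big(O(\mu^{1/4+\gamma}(\nnz(A)+(n+d)r))+\poly(\mu)\big).
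\]
\end{corollary}

\begin{proof}
Choose $\theta$ with $\mu^\theta=r$. Then $r^{1-\theta}=\mu^{\theta(1-\theta)}\le\mu^{1/4}$.
\end{proof}

\begin{corollary}\label{cor:integer}
If $A$ has integer entries, then Theorem~\ref{thm:tradeoff} and Corollary~\ref{cor:quarter} hold with $\log^2(2\norm{A}_F)$ in place of $\log^2(2\kappa)$, and without assuming $\Delta_*>0$.
\end{corollary}

\begin{proof}
We first decide whether $\rank(A)\ge2r$, by computing the rank of a two-sided CountSketch of $A$ of size $O(r^2)\times O(r^2)$.
Sketching cannot increase the rank, and by Fact~\ref{fact:sketch}(b) it keeps the rank at least $2r$ with probability $0.98$.

Suppose $t\equiv\rank(A)\ge2r$. We use an argument from \cite{CW09}.
The product $\prod_{i\le t}\sigma_i^2$ is a positive sum of squares of integer minors, so it is at least $1$. Also $\sigma_1\ge1$. Hence
$1\le\sigma_1^r\sigma_{r+1}^{t-r}\le(\sigma_1\sigma_{r+1})^{t-r}$.
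By Lemma~\ref{lem:rank}, $\Delta_*\ge\sigma_{r+1}^2/2\ge1/(2\sigma_1^2)$. So $\kappa\le2\norm{A}_F^4$, and Theorem~\ref{thm:tradeoff} applies.

Suppose $t<2r$. Then we answer each request exactly.
Take a CountSketch $T$ with $O(r^2)$ rows and a transposed OSNAP matrix $R$ with $O(r^{1+\gamma})$ columns.
With probability $0.98$, $\rank(TBR)=\rank(B)$, and in that case
\[
BZ=(BR)\,\big[(TBR)^+(TB)Z\big].
\]
By Fact~\ref{fact:lr}, this is computed in $O(\nnz(A)+(n+d)r^{1+2\gamma})+\poly(\mu)$ time.
In both cases the total failure probability is below $1/3$.
\end{proof}

\section{Limits on Further Improvement}\label{sec:limits}

We first show that the inner dimension of our output is optimal up to a constant factor.

\begin{lemma}\label{lem:ranklb}
For $1\le s\le k$ and $\eps\le1/4$, there are $A$ and $\lambda$ with $\sd_\lambda(Y^*)\le s$ for which every $(1+\eps)$-approximate solution has inner dimension $\Omega(r)$.
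\end{lemma}

\begin{proof}
Let $t=\min\{k,\lfloor s/(2\sqrt\eps)\rfloor\}=\Omega(r)$. Let $A$ have $t$ singular values equal to $1$ and the rest zero, and let $\lambda=1-2\sqrt\eps$.
Then $\sd_\lambda(Y^*)=2t\sqrt\eps\le s$, and $\Delta_j=t-4\eps j$ for $j\le t$.
So $\Delta_j\le(1+\eps)\Delta_*$ forces $4\eps(t-j)\le\eps t$, that is, $j\ge3t/4$.
\end{proof}

Next we show that tall sparse products cannot be avoided, even for $\lambda=0$.
Forcing a subspace by appending heavy rows is a device also used by Musco and Woodruff \cite{MW17}.

\begin{theorem}\label{thm:converse}
Let $B\in\R^{n\times m}$ be nonzero, and let $Z\in\R^{m\times k}$ have orthonormal columns.
Let $A$ consist of the rows of $B$ followed by those of $KZ^\top$, where $K=4\norm{B}_F/\eps$.
Let $Y,X$ be a $(1+\eps)$-approximate solution to \eqref{eq:problem} with $\lambda=0$, and let $Y_1$ be the first $n$ rows of $Y$. Then
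\[
\norm{Y_1(XZ)-BZ}_F\le2\sqrt\eps\,\norm{B}_F .
\]
\end{theorem}

\begin{proof}
Let $\Pi_0=ZZ^\top$, and let $\Pi$ be the orthogonal projection onto a $k$-dimensional space containing the rows of $X$.
The approximation $A\Pi_0$ shows that $\Delta_*\le\norm{B(I-\Pi_0)}_F^2$. By the Pythagorean theorem,
\[
K^2\norm{Z^\top(I-\Pi)}_F^2+\norm{B(I-\Pi)}_F^2+\norm{Y_1X-B\Pi}_F^2\le(1+\eps)\norm{B(I-\Pi_0)}_F^2 .
\]
The first term gives $\norm{\Pi-\Pi_0}_F^2=2\norm{Z^\top(I-\Pi)}_F^2\le\eps^2/4$.
Hence the second term is at least $\norm{B(I-\Pi_0)}_F^2-\frac\eps2\norm{B}_F^2$, and the third is at most $\frac32\eps\norm{B}_F^2$. Finally,
\[
\norm{Y_1XZ-BZ}_F\le\norm{Y_1X-B\Pi}_F+\norm{B(\Pi-\Pi_0)Z}_F\le\big(\sqrt{3\eps/2}+\eps/2\big)\norm{B}_F .\qedhere
\]
\end{proof}

Here $\nnz(A)\le\nnz(B)+mk$, and $Y_1(XZ)$ can be formed in $O(nk^{1+\gamma})+\poly(m)$ time.
Take $\eps=m^{-O(1)}$. If the ideal bound held for every $\gamma$, then $BZ$ could be approximated to any inverse polynomial accuracy in $(\nnz(B)+nk)m^\gamma+\poly(m)$ time, for every $\gamma$.
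In the other direction, by Lemma~\ref{lem:reduce}, any faster algorithm for the problem of Corollary~\ref{cor:real} improves Theorem~\ref{thm:tradeoff}.
Whether the tradeoff of Theorem~\ref{thm:product} can be improved remains open.

\begin{thebibliography}{CCKW22}\small
\bibitem[ACW17]{ACW17} H.~Avron, K.~L. Clarkson and D.~P. Woodruff. Sharper bounds for regularized data fitting. \emph{APPROX/RANDOM}, 2017. arXiv:1611.03225.
\bibitem[AV26]{AV26} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
\bibitem[CCKW22]{CCKW22} N.~Chepurko, K.~L. Clarkson, P.~Kacham and D.~P. Woodruff. Near-optimal algorithms for linear algebra in the current matrix multiplication time. \emph{SODA}, 2022. arXiv:2107.08090.
\bibitem[Coh16]{Coh16} M.~B. Cohen. Nearly tight oblivious subspace embeddings by trace inequalities. \emph{SODA}, 2016.
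\bibitem[CW09]{CW09} K.~L. Clarkson and D.~P. Woodruff. Numerical linear algebra in the streaming model. \emph{STOC}, 2009.
\bibitem[CW13]{CW13} K.~L. Clarkson and D.~P. Woodruff. Low rank approximation and regression in input sparsity time. \emph{STOC}, 2013.
\bibitem[IKOS04]{IKOS04} Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky and A.~Sahai. Batch codes and their applications. \emph{STOC}, 2004.
\bibitem[KL26]{KL26} S.~R. Karingula and S.~Lovett. A simplified proof of polynomial improvements for 3SUM and APSP. arXiv:2610.15663.
\bibitem[KN14]{KN14} D.~M. Kane and J.~Nelson. Sparser Johnson--Lindenstrauss transforms. \emph{J. ACM} 61(1), 2014.
\bibitem[LR83]{LR83} G.~Lotti and F.~Romani. On the asymptotic complexity of rectangular matrix multiplication. \emph{Theoret. Comput. Sci.} 23(2):171--185, 1983.
\bibitem[Maj26]{Maj26} R.~Majdoddin. Thin matrix products up to $D\le N^{0.172}$ and lossless reductions for 3SUM, Exact Triangle and APSP, with 3SUM over abelian groups and a dichotomy for coordinatewise problems. arXiv:2610.17420.
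\bibitem[MM13]{MM13} X.~Meng and M.~W. Mahoney. Low-distortion subspace embeddings in input-sparsity time and applications to robust linear regression. \emph{STOC}, 2013.
\bibitem[MW17]{MW17} C.~Musco and D.~P. Woodruff. Is input sparsity time possible for kernel low-rank approximation? \emph{NIPS}, 2017.
\bibitem[NN13]{NN13} J.~Nelson and H.~L. Nguyen. OSNAP: Faster numerical linear algebra algorithms via sparser subspace embeddings. \emph{FOCS}, 2013.
\bibitem[Ope26]{Ope26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, October 2026.
\bibitem[Str87]{Str87} V.~Strassen. Relative bilinear complexity and matrix multiplication. \emph{J. Reine Angew. Math.} 375/376:406--443, 1987.
\bibitem[Sub26]{Sub26} Subquadratic time matrix multiplication data structures beyond the dual exponent, with applications. Preprint, arXiv:2612.46974.
\bibitem[UHZB16]{UHZB16} M.~Udell, C.~Horn, R.~Zadeh and S.~Boyd. Generalized low rank models. \emph{Found. Trends Mach. Learn.} 9(1), 2016.
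\end{thebibliography}

\end{document}
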